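\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cB{\mathcal{B}}
\def\cG{\mathcal{G}}
\def\XX{\mathcal{X}}
\def\YY{\mathcal{Y}}
\def\MM{\mathrm{M}}
\def\pp{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\SL{\mathrm{SL}}
\def\Hom{\mathrm{Hom}}
\def\ord{\mathrm{ord}}
\def\length{\mathrm{length}}
\def\eps{\epsilon}
\def\ra{\rightarrow}

\title{Iterates and periodic points of the Frobenius map on rank $2$ vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a smooth projective curve $X$ of genus $g\geq 2$ over $k$. Pull-back by the absolute Frobenius $F_a$ defines a rational self-map $f$ of the moduli space $\MM_X$ of semi-stable rank $2$ bundles with trivial determinant. Much of its interest lies in its periodic points. Put $q=p^n$. By \cite{LS}, the set
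$$\Omega_n(X)=\{E\in \MM_X \ |\ E \text{ stable},\ F_a^{(n)*}E\cong E\}$$
is in bijection with the isomorphism classes of absolutely irreducible representations $\pi_1(X)\ra \SL_2(\FF_q)$. Since $p$ divides the order of this group, the number $N_n(X)=|\Omega_n(X)|$ cannot be read off from the topological fundamental group.

\bigskip

Laszlo and Pauly \cite{LP1} computed $f$ for an ordinary curve of genus $2$ in characteristic $2$, together with its base locus and its fibres. They drew two conclusions: the bundles which stay semi-stable under all iterates of $f$ are Zariski dense, and $f$ is not surjective. They also asked whether the periodic points are dense. The equations were later found for the other genus $2$ curves in characteristic $2$ and for $p=3$ (\cite{LP2}, \cite{Du}). Osserman \cite{Os} and Lange and Pauly \cite{LaP} showed, for general and for ordinary genus $2$ curves respectively, that pull-back by the relative Frobenius has degree
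$$d_p=\frac{p^3+2p}{3}.$$
For its degree in higher genus see \cite{KW} and \cite{Zh}. Ducrohet and Mehta \cite{DM} deduced the density of the periodic points from Hrushovski's twisted Lang--Weil estimate. That estimate concerns a fixed correspondence and a high power of Frobenius. It does not give the size of $N_n(X)$, and we know of no earlier determination of it, even asymptotically.

\bigskip

In this paper we pass from $f$ to all its iterates, in every characteristic, and we replace density by a count. For a general curve of genus $2$ we prove (Theorem \ref{exact}) that
\begin{equation}\label{mainformula}
N_n(X)=q^3\Big(\frac{p^3+2p}{3}\Big)^n-5q^2 ,
\end{equation}
and that no curve of genus $2$ has more periodic points. In characteristic $2$ this number is $q^5-5q^2$. For \emph{every} ordinary curve of genus $2$, formula \eqref{mainformula} holds with an error of at most $3p^6nq^4$, which is an exponentially small fraction of the main term. Moreover a fixed surface in $\MM_X$ contains only an exponentially small fraction of $\Omega_n(X)$ (Theorem \ref{iterates}).

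For a general curve of arbitrary genus we determine $N_1(X)$ and the number of all homomorphisms $\pi_1(X)\ra\SL_2(\FF_p)$ (Theorem \ref{allgenus}). We have not obtained the count when both $g\geq 3$ and $n\geq 2$.

The second conclusion of \cite{LP1} is not special to $p=2$ either. With fixed determinant, Frobenius pull-back fails to be surjective whenever $p$ divides the rank and $X$ has positive $p$-rank, in any genus $g\geq2$ (Proposition \ref{nonsurj}).

\bigskip

The upper bound in \eqref{mainformula} is an intersection number. The matching lower bound is obtained by gluing tame covers over a totally degenerate curve, using the patching theory of \cite{Sa} and \cite{We1}. Such degenerations also underlie \cite{Os} and \cite{KW}. The pattern of tetrahedra in sections 4 and 5 is familiar from Han's theorem on syzygy gaps (see \cite{Mo}), and the reduction of three point covers with group $\SL_2(\FF_p)$ was determined by Bouw and Wewers \cite{BW}. Section 6 adapts to equal characteristic the method of Raynaud \cite{Ra} and Wewers \cite{We2} for covers with bad reduction.

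\section{Review of periodic bundles and tame covers}

\subsection{Periodic bundles}\label{periodic}

Write $F_a=\iota\circ F$, where $F:X\ra X_1$ is the relative Frobenius. Then $f=V\circ\iota^*$, where $V:\MM_{X_1}\dashrightarrow\MM_X$, $E\mapsto F^*E$, is the Verschiebung and $\iota^*$ raises coordinates to the $p$-th power.

\'Etale local systems of $\FF_q$-vector spaces are equivalent to pairs formed by a bundle $E$ and an isomorphism $F_a^{(n)*}E\cong E$ \cite{LS}. This equivalence is local for the \'etale topology. Such a bundle $E$ becomes trivial on a finite \'etale Galois cover, and there its degree $0$ subbundles become constant. So $E$ is stable if and only if the local system is absolutely irreducible. In that case $E$ determines the local system, because a scalar factor in the isomorphism is absorbed by a homothety of $E$.

From now on a \emph{local system} is an $\SL_2(\FF_q)$-torsor. The \emph{mass} of a collection of local systems is the sum of $1/|\mathrm{Aut}|$ over their isomorphism classes. It equals the number of corresponding homomorphisms from $\pi_1$, divided by $q^3-q$. The group $\mathrm{PGL}_2(\FF_q)$ has order $q^3-q$ and acts freely on absolutely irreducible homomorphisms. Hence $N_n(X)$ is the mass of the absolutely irreducible local systems on $X$.

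By Grothendieck's specialization theorem, the number of surjections from $\pi_1(X)$ onto a given finite group can only drop under specialization. It is constant on a dense open subset of the moduli space of curves. The word \emph{general} refers to such an open set, which may depend on $q$.

\subsection{Totally degenerate curves}\label{patching}

Let $\Lambda$ be a connected trivalent graph with first Betti number $g$. Let $X_0$ be the stable curve with dual graph $\Lambda$, obtained by gluing projective lines with three marked points. Let $\XX$ be a smoothing of $X_0$ over $k[[t]]$, with geometric generic fibre $X$. We can choose $\XX$ so that $X$ is general.

An \'etale torsor over $X$ under a finite group $G$ has \emph{tame reduction} if, after a finite base change, it extends to an admissible cover of $\XX$. This means a nodal cover which is \'etale away from the nodes and has the form $(x,x')\mapsto(x^e,x'^e)$, with $p\nmid e$, at the nodes. By \cite{Sa} and \cite{We1}, the $G$-torsors with tame reduction are equivalent to the following data:
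\begin{itemize}
\item for each vertex, a tame $G$-torsor over the corresponding line minus its three marked points;
\item for each edge, an isomorphism between the tangential fibres at the two branches which commutes with tame inertia. Here the two inertia groups, both equal to $\varprojlim\mu_e(k)$, are identified by \emph{inversion}.
\end{itemize}

The conjugacy classes of homomorphisms from tame inertia to $\SL_2(\FF_q)$ are indexed by
$$A_q=\{a\in[0,\tfrac12] \ |\ qa\equiv\pm a \bmod \ZZ\}.$$
The class $a$ has eigencharacters $\zeta\mapsto\zeta^{\pm ma}$ on $\mu_m(k)$, where $m=q^2-1$. We call $a$ \emph{central} if $a\in\{0,\frac12\}$. The centralizer has order $z(a)=q^3-q$ if $a$ is central. Otherwise it has order $z(a)=q-\eps$, where $\eps=\pm1$ is defined by $qa\equiv\eps a$.

Let $\mu(a_1,a_2,a_3)$ be the mass of the tame local systems on the line minus three points whose inertia classes are $a_1,a_2,a_3$. The mass of the local systems on $X$ with tame reduction is then
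\begin{equation}\label{statesum}
Z(\Lambda,q)=\sum_{a:\{\text{edges}\}\ra A_q}\ \prod_{e}z(a_e)\prod_v\mu(a_v),
\end{equation}
where $a_v$ is the triple of labels at the vertex $v$.

\section{The iterated Frobenius map for an ordinary genus $2$ curve}In this section $X$ is ordinary of genus $2$, so that $\MM_X\cong\pp^3$. The non-stable points $[L\oplus L^{-1}]$ form the Kummer surface. The map $f$ is defined on this surface and preserves it.

\subsection{The graph of $f$}

\begin{prop}[\cite{LP1}, \cite{LP2}, \cite{LaP}]\label{known}
The map $V$ is given by four forms of degree $p$. Their zero scheme $\cB$ is supported at the bundles destabilized by $F$. It is a finite local complete intersection of length $\frac23p(p^2-1)$.
\end{prop}

For odd $p$ the last assertion is \cite{LaP} Theorem 2. For $p=2$ it follows from the quadrics of \cite{LP1} Proposition 3.1, whose only common zero is $(1:1:1:1)$. Indeed, put $c=\sum x_{ij}$, $\alpha=x_{00}+x_{11}$ and $\gamma=x_{00}+x_{01}$. The quadrics span the same space as $c^2$, $\alpha^2+c\alpha$, $\gamma^2+c\gamma$ and $cx_{00}+\alpha\gamma$. So the local ideal in the chart $x_{00}=1$ is $(c+\alpha\gamma,\alpha^2,\gamma^2)$, of colength $4$.

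Consequently $f$ is given by forms $Q_0,\dots,Q_3$ of degree $p^2$, \emph{all of whose partial derivatives vanish}. Their zero scheme $S$ is a finite local complete intersection, supported at stable points, of length
$$\ell=\tfrac23p^4(p^2-1).$$
The closure $\Gamma\subset\pp^3\times\pp^3$ of the graph of $f$ is the blow-up of $S$, hence is Cohen--Macaulay. Its exceptional divisor $D$ has class $\ell\,[\mathrm{pt}\times\pp^2]$. If $h_1,h_2$ are the two hyperplane classes, the numbers $\delta_j=h_1^{3-j}h_2^j\cdot\Gamma$ are
\begin{equation}\label{degrees}
\delta_0=1,\qquad \delta_1=p^2,\qquad\delta_2=p^4,\qquad\delta_3=p^6-\ell=p^3d_p .
\end{equation}

\begin{lem}\label{finite}
The second projection $\Gamma\ra\pp^3$ has finite fibres over stable points. If $(x,y)\in\Gamma$ and $y$ is stable, then $x$ is stable.
\end{lem}

\begin{proof}
The second assertion holds because $f$ is defined on the Kummer surface and preserves it. The projection is finite on $D$, so it remains to show that $V$ contracts no curve to a stable point $E$. For $p=2$ this is part of \cite{LP1} Proposition 6.1. Assume that $p$ is odd.

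The closure of a contracted curve meets $\cB$, since $\cO(p)$ is ample. We therefore get a family of stable bundles on $X_1$ over $R=k[[t]]$ whose pull-back $\cG$ is generically isomorphic to $E$ and has unstable special fibre $\cG_0$. The destabilizing subbundle $\kappa\subset\cG_0$ is not horizontal for the canonical connection. So its second fundamental form $\kappa\ra\kappa^{-1}K_X$ is non-zero. This forces $\deg\kappa=1$, and the form is an isomorphism.

Choose a generic isomorphism $\varphi:E_R\ra\cG$ with non-zero reduction $\varphi_0$. Its determinant is a unit times $t^m$, with $m\geq1$. The image of $\varphi_0$ is a line bundle of positive degree, so it equals $\kappa$. Thus $\varphi$ is locally of the form $\mathrm{diag}(1,t^m)$, and its image modulo $t^m$ is a line subbundle $N\subset\cG/t^m$ lifting $\kappa$. The second fundamental form gives $N^2\cong K_X$. As $p$ is odd, $N$ is the constant family $\kappa$.

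Now $\dim\Hom(E,\kappa)=1$. Indeed, the wedge product of two independent sections of $E\otimes\kappa$ would vanish at some point. Some combination of them would then vanish there, contradicting stability. Hence the kernel of $\varphi$ modulo $t^m$ is the constant subbundle $L=\ker(E\ra\kappa)$. The map $t^{-m}\varphi:L_R\ra\cG$ is therefore regular, and its reduction gives $\cG_0=\kappa\oplus L$. Then $\kappa$ inherits a connection, which is impossible in degree $1$.
\end{proof}

\subsection{Counting cycles}

\begin{lem}\label{jacobian}
Let $A=k[u_1,\dots,u_s]_{\mathfrak m}/\mathfrak a$ be a local ring of finite length and let $g_1,\dots,g_s\in\mathfrak a$. Then $J=\det(\partial g_i/\partial u_j)$ satisfies $\mathfrak mJ=0$ in $A$.
\end{lem}

\begin{proof}
Adding general elements of $\mathfrak a^2$ to the $g_i$ makes them a regular sequence and does not change $J$ in $A$. So we may assume $\mathfrak a=(g_1,\dots,g_s)$. Then the $A$-module $\Hom_k(A,k)$ has a generator $\eta$ such that $\mathrm{Tr}_{A/k}(a)=\eta(Ja)$ for all $a$ (see \cite{SS}). The trace vanishes on $\mathfrak m$. So $\eta$ vanishes on the ideal $\mathfrak mJ$, which must be zero.
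\end{proof}

\begin{thm}\label{iterates}
Let $X$ be any ordinary curve of genus $2$ and let $q=p^n$.
\begin{enumerate}
\item The iterate $f^n$ is given by forms of degree $q^2$ with finitely many common zeros. It has degree $q^3d_p^n$, and its fibres over stable points are finite.
\item We have
$$q^3d_p^n-5q^2-3p^6nq^4\ \leq\ N_n(X)\ \leq\ q^3d_p^n-5q^2 .$$
\item A surface of degree $e$ in $\MM_X$ contains at most $e(q^2+1)^2$ points of $\Omega_n(X)$.
\end{enumerate}
In particular, since $d_p\geq 2p$, we have $N_n(X)=q^3d_p^n\,(1+O(n2^{-n}))$.
\end{thm}

\begin{proof}
1. The common zeros of the composed forms are the points sent into $S$ by some $f^j$ with $0\leq j<n$. Now apply Lemma \ref{finite} and \eqref{degrees}.

2. Consider the scheme of cycles
$$Z=\{(x_i)_{i\in\ZZ/n}\in(\pp^3)^n\ |\ (x_i,x_{i+1})\in\Gamma \text{ for all } i\}.$$
Call a cycle \emph{bad} if some $x_i$ lies in $S$. By Lemma \ref{finite} there are finitely many bad cycles. The other cycles correspond to the fixed points of $f^n$. They are isolated and reduced, because $df=0$. So $Z$ is finite. It is the intersection of the Cohen--Macaulay scheme $\Gamma^n$ with a product of diagonals, so its length is an intersection number, namely the trace of the $n$-th power of the correspondence $\Gamma$:
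$$\length\, Z=\sum_j\delta_j^n=1+q^2+q^4+q^3d_p^n .$$
The fixed points on the Kummer surface are the $[L\oplus L^{-1}]$ with $L^q\cong L^{\pm1}$. There are $\frac12\big((q-1)^4+(q+1)^4\big)=q^4+6q^2+1$ of them. If $Z'$ is the part of $Z$ supported at the bad cycles, we obtain
\begin{equation}\label{defect}
N_n(X)=q^3d_p^n-5q^2-\length\, Z'.
\end{equation}

It remains to bound the length of $Z'$. Choose coordinates on $\pp^3$ so that the $0$-th one is non-zero at every term of every cycle. Let $u_i=(u_{i1},u_{i2},u_{i3})$ be the affine coordinates of $x_i$. The $3n$ functions $Q_0(u_i)u_{i+1,a}-Q_a(u_i)$ vanish on $Z$. Since the $Q_a$ have zero partial derivatives, the Jacobian of these functions is $\pm\prod_iQ_0(u_i)^3$. The product $\prod_iQ_0(u_i)$ vanishes at each bad cycle, so Lemma \ref{jacobian} gives
$$\prod_iQ_0(u_i)^4=0\qquad\text{in } A=\cO(Z').$$
In our chart $Q_0$ is an equation of $D\subset\Gamma$. We have $\length\,A/ab\leq\length\,A/a+\length\,A/b$ for all $a,b\in A$. With cyclic symmetry this gives
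$$\length\,Z'\leq 4n\cdot\length\,W,\qquad W=Z\cap\{(x_0,x_1)\in D\}.$$

Let $\mathcal C$ be the scheme of chains $(x_0,\dots,x_n)$ with $(x_0,x_1)\in D$ and $(x_i,x_{i+1})\in\Gamma$. Since $\Gamma$ is irreducible of dimension $3$, induction shows that the image of $x_n:\mathcal C\ra\pp^3$ has dimension at most $2$. Let $C\supset S$ be the curve of degree $p^4$ cut out by two general combinations of the $Q_a$. It meets that image in a finite set.

On $W$ we have $x_n=x_0\in S$, so $W$ is a closed subscheme of $\mathcal C\cap\{x_n\in C\}$. Its points are isolated there, by Lemma \ref{finite}. The latter scheme is the intersection of the Cohen--Macaulay scheme $D\times\Gamma^{n-1}\times C$ with a product of diagonals, and the intersection number is $\ell\,\delta_2^{n-1}p^4=\ell q^4$. The normal bundle of the diagonals is globally generated, so every component contributes non-negatively (\cite{Fu} section 12.2). An isolated point contributes its length. Hence $\length\,W\leq\ell q^4$, and $\length\,Z'\leq4\ell nq^4\leq3p^6nq^4$.

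3. The closure of the graph of $f^n$ over the surface has degree at most $e(1+q^2)^2$ in the Segre embedding. The diagonal is a linear section of $\pp^3\times\pp^3$, and the points of $\Omega_n(X)$ on the surface are isolated in the intersection. Apply B\'ezout's theorem.
\end{proof}

\section{Local systems on the line with three marked points}

We now compute $\mu$. In the cube $[0,\frac12]^3$ consider the regular tetrahedron
$$T=\{a\ |\ a_i\leq a_j+a_l \text{ for } \{i,j,l\}=\{1,2,3\},\ \ a_1+a_2+a_3\leq1\}.$$
Its boundary $\partial T$ is the set of points of the cube with $\pm a_1\pm a_2\pm a_3\in\ZZ$ for some choice of signs. A point of $\partial T$ has no central coordinate, one, or three, according as it is interior to a face, interior to an edge, or a vertex. Define
$$\tau(a)=(\|pa_1\|,\|pa_2\|,\|pa_3\|),$$
where $\|\cdot\|$ is the distance to the nearest integer. Then $\tau(\partial T)\subset\partial T$, and $A_q^3$ is the set of fixed points of $\tau^n$.

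Let $\cP$ be the orbifold line with three points $P_i$ of order $m=q^2-1$. Our tame local systems are the local systems on $\cP$, and section \ref{periodic} applies to them. A line bundle on $\cP$ has the form $L=\cO(\sum\alpha_iP_i)$ with $\alpha_i\in\frac1m\ZZ$. It is determined by its degree $\sum\alpha_i$ and its weights $\alpha_i\bmod\ZZ$, and it has the cohomology of $\cO_{\pp^1}(\sum\lfloor\alpha_i\rfloor)$. A line bundle, or a rank $2$ bundle with trivial determinant, has \emph{type} $a$ if its weights at $P_i$ are among $\pm a_i$. Pull-back by $F_a$ changes type $a$ into type $\tau(a)$. A local system with inertia classes $a$ gives a bundle of type $a$.

Suppose that $a$ has no central coordinate. For $L$ of type $a$ put $\nu(L)=\sum\lceil2\alpha_i\rceil$. The map $\alpha\mapsto\lceil2\alpha\rceil$ is an increasing bijection from $\pm a_i+\ZZ$ to $\ZZ$, and one checks the following directly.
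\begin{itemize}
\item[(a)] $\nu(L^{-1})=3-\nu(L)$, and $L^2$ has the cohomology of $\cO_{\pp^1}(\nu(L)-3)$.
\item[(b)] A non-zero map $L'\ra L$ gives $\nu(L')\leq\nu(L)$, with equality only for an isomorphism.
\item[(c)] There are four $L$ with $\nu(L)=1$. Their degrees are $a_i-a_j-a_l$ and $a_1+a_2+a_3-1$, so they are all negative exactly when $a\in T^\circ$. If $\nu(L)\leq0$, then $\deg L<0$.
\end{itemize}
We also need one fact about descent.
\begin{itemize}
\item[(d)] If $F_a^*E$ has type $a$, a line subbundle $L\subset F_a^*E$ with $\nu(L)\geq2$ is the pull-back of a subbundle of $E$.
\end{itemize}
Indeed $K_\cP\subset\cO(1)$, so the second fundamental form of $L$ lies in $H^0(\cO_{\pp^1}(1-\nu(L)))=0$, and Cartier descent applies.

Let $a\in A_q^3$ be interior to a face of $T$. By (c) there is a unique $L$ of type $a$ with $\deg L=0$ and $\nu(L)=1$. We say that $a$ is \emph{ordinary} if $\nu(L^{p^j})=1$ for all $j\geq0$. In that case $L^q\cong L$, so $qa\equiv a$.

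\begin{prop}\label{threepoints}
Let $a\in A_q^3$.
\begin{enumerate}
\item If $a\notin\partial T$, every local system of type $a$ is absolutely irreducible. We have $\mu(a)=1$ if $\tau^j(a)\in T^\circ$ for all $j\geq 0$, and $\mu(a)=0$ otherwise.
\item If $a\in\partial T$, there is exactly one semi-simple local system of type $a$, and it is abelian. Its mass is $1/z(a_i)$ for any non-central $a_i$, or $1/(q^3-q)$ if $a$ is a vertex.
\item Local systems of type $a$ which are not semi-simple exist if and only if $a$ is an ordinary point of a face. Their mass is then $1$, and their invariant line corresponds to the line bundle $L$ above.
\end{enumerate}
\end{prop}

\begin{proof}
The tame fundamental group is generated by three inertia elements with product $1$. So if some $a_i$ is central, every local system of type $a$ is abelian and semi-simple.

Suppose that no $a_i$ is central. We claim that a stable bundle of type $a$ exists if and only if $a\in T^\circ$, and that it is then unique. Euler characteristics depend only on rank, degree and weights. So for $E,E'$ of type $a$ and $\nu(L)=1$, property (a) gives
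$$\chi(L^{-1}\otimes E)=1,\qquad\chi(E^*\otimes E')=1.$$
With (c), the first equality shows that stability forces $a\in T^\circ$. The second gives uniqueness. Conversely let $a\in T^\circ$. By (a) there is a non-split extension $0\ra L\ra E\ra L^{-1}\ra0$. By (b) all its line subbundles have $\nu\leq1$, so it is stable by (c). This proves the claim.

If $\tau(a)\in T^\circ$ as well, then $F_a^*E$ is stable by (c) and (d). By uniqueness, a stable $E\cong F_a^{(n)*}E$ of type $a$ therefore exists exactly when all the $\tau^j(a)$ lie in $T^\circ$.

A local system which is not absolutely irreducible gives a degree $0$ line bundle $L$ of type $a$. Such an $L$ exists exactly when $a\in\partial T$, and the pair $\{L,L^{-1}\}$ is then unique. Hence $L^q\cong L^{\pm1}$, and $L\oplus L^{-1}$ defines a local system with values in a split or non-split torus. This proves 1 and 2.

If a local system is not semi-simple, its invariant line is unique, hence defined over $\FF_q$. Let $\psi$ be the character of this line and $L$ its line bundle. By Artin--Schreier theory, $H^1(\cP,\psi^2)$ is the set of fixed points of $F_a^{(n)*}$ on $H^1(L^2)$. If it is non-zero, then all the $H^1(L^{2p^j})$ are non-zero, so $\nu(L^{p^j})=1$ for all $j$ by (a) and (c). Conversely, under this condition these spaces are one-dimensional, and Frobenius is injective on them by (d). So $H^1(\cP,\psi^2)\cong\FF_q$. Its $q-1$ non-zero classes, modulo the torus $\FF_q^*$, have mass $1$.
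\end{proof}

\section{Periodic points for a general genus $2$ curve}

\begin{thm}\label{exact}
Let $q=p^n$. A general curve of genus $2$ has $N_n(X)=q^3d_p^n-5q^2$, and every curve of genus $2$ has $N_n(X)\leq q^3d_p^n-5q^2$.
\end{thm}

A general curve is ordinary. By Theorem \ref{iterates} and specialization, it therefore suffices to produce $q^3d_p^n-5q^2$ periodic points on one curve. We use the graph $\Lambda$ with two vertices joined by three edges. The sum over $A_q^3$ will be evaluated by means of a subdivision of $T$.

\subsection{Tiles}

Cut the cube into $p^3$ equal small cubes. On each of them $\tau$ is an affine bijection onto the cube, with linear part $p\cdot\mathrm{diag}(\eps_1,\eps_2,\eps_3)$, $\eps_i=\pm1$. The inverse image of $T$ in a small cube is a small tetrahedron. Since $\tau(\partial T)\subset\partial T$, its interior is either contained in $T$ or disjoint from $T$. In the first case we call it a \emph{tile}.

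The tiles are the tetrahedra of the usual subdivision of $T$ into tetrahedra and octahedra by planes parallel to the faces. They cover the edges of $T$. The slab $\frac{s}{2p}\leq a_i\leq\frac{s+1}{2p}$, on which $\eps_i=(-1)^s$, contains
\begin{itemize}
\item $(s+1)(p-s)$ tiles which are translates of $\frac1pT$ and have $\eps_1\eps_2\eps_3=1$;
\item $s(p-1-s)$ tiles which are translates of $-\frac1pT$ and have $\eps_1\eps_2\eps_3=-1$.
\end{itemize}
Let $c$ be the number of central elements of $A_q$, so $c=1$ for $p=2$ and $c=2$ otherwise. Summing over $0\leq s<p$, we find the following sums over all tiles:
\begin{equation}\label{signs}
\sum1=d_p,\quad\sum\eps_i=c-1,\quad\sum\eps_i\eps_j=(c-1)p\ \ (i\neq j),\quad\sum\eps_1\eps_2\eps_3=p^2 .
\end{equation}

A \emph{word} is a sequence $w=(T_0,\dots,T_{n-1})$ of tiles. The composite of the corresponding inverse branches of $\tau$ is a contraction of $T$. So there is a unique $a(w)\in A_q^3$ with $\tau^ja(w)\in T_j$ for all $j$. Let $\eps_i(w)$ be the product of the signs $\eps_i$ of the $T_j$. Then $qa_i(w)\equiv\eps_i(w)a_i(w)$. Put $z(w)=\prod_i(q-\eps_i(w))$. Expanding and using \eqref{signs}, we get
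\begin{equation}\label{words}
\sum_wz(w)=q^3d_p^n-3(c-1)q^2+3(c-1)q^2-q^2=q^3d_p^n-q^2 .
\end{equation}

\begin{lem}\label{coding}
The map $w\mapsto a(w)$ is injective. Its image consists of the following points of $A_q^3$:
\begin{itemize}
\item[(i)] those whose $\tau$-orbit lies in $T^\circ$;
\item[(ii)] the ordinary points of the faces;
\item[(iii)] all points interior to an edge;
\item[(iv)] all vertices.
\end{itemize}
If $a_i(w)$ is central, then $\eps_i(w)=1$.
\end{lem}

\begin{proof}
The values $s/2p$ with $0<s<p$ are non-central and become central under $\tau$. So a periodic point lies in only one small cube, which gives injectivity. A point is in the image exactly when each point of its orbit lies in a tile. This settles the points of $T^\circ$, the edges and the vertices.

Let $a$ be interior to the face $\deg L=0$, where $\nu(L)=1$. The small tetrahedron through $a$ is a tile if and only if $\tau$ sends the inner side of $\partial T$ at $a$ to the inner side at $\tau(a)$. The inner side at $a$ is $\deg L<0$, and it is sent to $\deg L^p<0$. This is the inner side if $\nu(L^p)=1$ and the outer side if $\nu(L^p)=2$. This gives (ii).

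Finally, an affine contraction of an interval which fixes an end point is increasing.
\end{proof}

\subsection{Proof of Theorem \ref{exact}}

Let $X$ be as in section \ref{patching}. For each word $w$ we exhibit absolutely irreducible local systems on $X$ with edge labels $a=a(w)$, and we compare their mass with $z(w)$. We follow the cases of Lemma \ref{coding} and use Proposition \ref{threepoints}.

(i) Put the absolutely irreducible local systems at both vertices and glue in all ways. The mass is $\prod z(a_i)=z(w)$.

(ii) Put the non-split extensions at both vertices. At a node, the two invariant lines have the same inertia character, which differs from its inverse. Since gluing inverts inertia, it never matches these two lines. So every gluing is absolutely irreducible, and the mass is $(q-1)^3=z(w)$.

(iii) Say $a_3$ is central and $qa_1\equiv\eps a_1$. Then $z(w)=(q-\eps)^2(q-1)$. Gluing the two abelian local systems along the first two edges gives local systems with values in a torus, of total mass $1$. The third gluing is an arbitrary element of $\SL_2(\FF_q)$. The result is absolutely irreducible when this element fixes neither eigenline of the torus. That excludes $(q-1)(2q-1)$ elements if $\eps=1$, and $q+1$ elements if $\eps=-1$. In both cases the mass is
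$$z(w)+\eps q(q-\eps).$$
There are $3c$ edges of $T$ whose central coordinate lies in $A_q$. The interior of each contains $(q-\eps-c)/2$ points of $A_q^3$ with sign $\eps$. So the total excess over the $z(w)$ is
$$3c\sum_{\eps=\pm1}\eps q(q-\eps)\frac{q-\eps-c}{2}=-3cq(2q-c).$$

(iv) Here $z(w)=(q-1)^3$, and a gluing is a pair $(A,B)$ of elements of $\SL_2(\FF_q)$. By \cite{Ma}, the $\mathrm{GL}_2(\FF_q)$-classes of absolutely irreducible pairs correspond, through the traces of $A$, $B$ and $AB$, to the points of $\FF_q^3$ outside the surface $x^2+y^2+z^2-xyz=4$. This surface has $q^2+1$ points. So the mass is
$$q^3-q^2-1=z(w)+2q^2-3q.$$
There are $c^2$ vertices in $A_q^3$.

\bigskip

The total excess is $-3cq(2q-c)+c^2(2q^2-3q)=2c(c-3)q^2$, which equals $-4q^2$ for both values of $c$. With \eqref{words} we obtain $N_n(X)\geq q^3d_p^n-5q^2$. \qed

\begin{rem}
For $q=2$ the theorem gives $12$. This can be checked by hand, as $\SL_2(\FF_2)=S_3$: there are $3$ \'etale double covers, and the Prym variety of each has $4$ subgroups of order $3$. For $q=4$ it gives $944$ representations, of which $12+36$ are dihedral. So a general genus $2$ curve in characteristic $2$ has exactly $448$ connected \'etale Galois covers with group $A_5$.
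\end{rem}

\section{Fixed points in arbitrary genus}

For $q=p$ no intersection theory is needed, because tame covers account for everything.

\begin{prop}\label{tame}
Let $X$ be as in section \ref{patching}, and let $G$ be a finite group whose order is not divisible by $p^2$. Then every \'etale $G$-torsor $Y\ra X$ has tame reduction.
\end{prop}

\begin{proof}
We may assume that $Y$ is connected. After a finite base change, whose uniformizer we still call $t$, choose a $G$-equivariant semi-stable model $\YY$. We arrange that the components of its special fibre $Y_0$ are smooth and that no element of $G$ exchanges the branches of a node. The quotient $\YY/G$ is a semi-stable model of $X$ (\cite{Li} Proposition 10.3.48). Its special fibre $X_0'$ is obtained from $X_0$ by inserting chains, and attaching trees, of rational curves.

\emph{Step 1: local form of the action.} Let $\gamma\neq1$ preserve a component $C$ of $Y_0$. Let $\delta=\delta(\gamma,C)$ be the largest integer such that $\gamma\equiv1\bmod t^\delta$ on $\cO_{\YY,C}$. Suppose that $\gamma$ fixes $P\in C$. Let $x$ be a local coordinate at $P$ along $C$, with $xx'=t^m$ if $P$ is a node. Since $\gamma$ has no fixed point on $Y$, the function $\gamma x-x$ has no zero on the corresponding open disc or annulus. So, up to units,
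\begin{equation}\label{local}
\gamma x-x=t^\delta \text{ with } \delta>0\quad(P\text{ smooth}),\qquad \gamma x-x=t^\delta x^{h+1}\quad(P\text{ a node}),
\end{equation}
for some $h\in\ZZ$. At a node, the other branch $C'$ has $\delta(\gamma,C')=\delta+hm$.

Suppose that all the $\delta(\gamma,C)$ vanish. Then smooth points have trivial stabilizers. At the nodes $h=0$, so the stabilizers act faithfully on the tangent line of each branch. Hence $Y_0\ra X_0'$ is admissible. It is trivial over the trees and of Kummer type over the chains. Contracting these, we see that $Y$ has tame reduction.

We may therefore assume that the largest value $\delta=\delta(\gamma,C)$ is positive, and look for a contradiction.

\emph{Step 2: an exact regular form.} The reduction $\theta$ of $t^{-\delta}(\gamma-1)$ is a non-zero derivation of $k(C)$, and $\gamma^j$ gives $j\theta$. The elements acting trivially on $C$ form a $p$-group $U$, so $U=\langle\gamma\rangle$ has order $p$. From $(\gamma-1)^p=0$ we get $\theta^p=0$. In particular $\theta$ has no simple zero. By \eqref{local} it has order $0$ at smooth points and order $h+1$ at nodes. Maximality of $\delta$ gives $h\leq0$, hence $h<0$.

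The operator $\theta$ is nilpotent and $k(C)^p$-linear, with kernel $k(C)^p$. So $\theta v=1$ for some $v\in k(C)$. The form $\omega=dv$ is dual to $\theta$, hence regular on $C$.

The stabilizer of $C$ normalizes $U$, so it multiplies $\omega$ by elements of $\FF_p^*$. It acts on $C$ through a group $H$ of order prime to $p$. The curve $C/H$ is purely inseparable over the normalization of a component of $X_0'$, so it is a projective line. For $b\in C/H$ choose $P$ over $b$, with ramification index $e$, and put
$$\sigma_b=(1+\ord_P\,\omega)/e>0.$$
Then $\omega^{p-1}$ descends to $C/H$ and has order $(p-1)(\sigma_b-1)$ at $b$.

\emph{Step 3: $\sigma_b\geq1$ with at most three exceptions.} If $P$ is a smooth point of $Y_0$, then $e=1$ by \eqref{local}, and $\sigma_b=1$. Since $\Lambda$ is trivalent, all but at most three of the remaining $b$ are nodes at which a tree is attached. For such a $b$ we have $\sigma_b=-h/e$.

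The points of $X$ specializing to the tree form an open disc; let $\xi$ be a coordinate on it. On the annulus at $P$ we have $|\xi|=|x|^{pe}$, and the fibres of $\xi$ are the orbits of the stabilizer $G_P$. Weierstrass preparation gives
$$|d\xi/dx|=\prod_{\beta\in G_P,\ \beta\neq1}|\beta x-x| .$$
The factors equal $|t^\delta x^{h+1}|$ for $\beta\in U$, and $|x|$ otherwise. So $d\xi$ is a constant times a unit times $x^\lambda\, dx/x$, where
$$\lambda=pe+(p-1)h.$$

Let $W\subset Y_0$ be the connected component through $P$ of the inverse image of the tree. It meets the rest of $Y_0$ in $s\geq1$ nodes, all conjugate to $P$. As $Y\ra X$ is \'etale, $d\xi$ has no zero or pole specializing to $W$. After rescaling, it therefore reduces on each component of $W$ to a form whose zeros and poles are nodes of $Y_0$. The values of $1+\ord$ are opposite on the two branches of a node. Adding the degrees of these forms gives
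$$-s\lambda=2p_a(W)-2+s\geq-s .$$
Thus $\lambda\leq1$. Hence $-(p-1)h\geq pe-1\geq(p-1)e$, that is, $\sigma_b\geq1$.

\emph{Step 4: the contradiction.} Choose a coordinate $u$ on $C/H$ such that $\sigma_b\geq1$ for $b\neq0,1,\infty$. Write $\omega=\zeta\,du/(u(u-1))$. By Step 2, $\zeta^{p-1}$ is a polynomial $R(u)$, of degree $r=(p-1)(1-\sigma_\infty)<p-1$. Then
$$\omega=\zeta^p\eta,\qquad\eta=\frac{du}{u(u-1)R(u)} .$$
The Cartier operator kills $\omega$, hence also $\eta$. So $\eta$ is exact in $k(u)$. Its poles have order at most $r+1<p$, and there are at least two of them. Integrating the partial fraction expansion gives $\eta=d\phi$ with $\phi(\infty)=0$ and $\deg\phi\leq r$. Then $1\leq\ord_\infty\phi\leq r<p$, so $\ord_\infty d\phi<r$. But $\ord_\infty\eta=r$.
\end{proof}

\begin{thm}\label{allgenus}
Let $X$ be a general curve of genus $g\geq2$, and let $\Lambda$ be any connected trivalent graph with first Betti number $g$. Then
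$$|\Hom(\pi_1(X),\SL_2(\FF_p))|=(p^3-p)\,Z(\Lambda,p),$$
$$N_1(X)=Z(\Lambda,p)-\tfrac12\Big((2p^{g-1}-1)(p-1)^{2g-1}+(p+1)^{2g-1}\Big).$$
Here $Z(\Lambda,p)$ is the finite sum \eqref{statesum}, with
$$\mu(a)=\begin{cases}
0&\text{if } a\notin T,\\
1&\text{if } a\in T^\circ,\\
p/(p-1)&\text{if $a$ is interior to a face and } pa\equiv a,\\
1/\min_iz(a_i)&\text{at the other points of }\partial T.
\end{cases}$$
For any curve of genus $g$, both expressions are upper bounds.
\end{thm}

\begin{proof}
The first formula follows from Proposition \ref{tame} and \eqref{statesum}. The values of $\mu$ come from Proposition \ref{threepoints}. Indeed $\tau$ fixes every point of $A_p^3$, and a point interior to a face is ordinary exactly when $pa\equiv a$.

For the second formula we subtract the mass of the local systems with semi-simplification $\psi\oplus\psi^{-1}$, where $\psi^{p-1}=1$ or $\psi^{p+1}=1$. The cyclic \'etale covers of $X$ of degree dividing $p-1$ are ordinary, by \cite{Na}. So if $\psi^{p-1}=1$, the space $H^1(X,\psi^2)$ has dimension $g-1$ when $\psi^2\neq1$, and dimension $g$ when $\psi^2=1$.

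A pair $\{\psi,\psi^{-1}\}$ with $\psi^2\neq1$ therefore contributes $m_+=(2p^{g-1}-1)/(p-1)$ in the split case and $m_-=1/(p+1)$ in the non-split case. A character with $\psi^2=1$ contributes
$$\frac{1+(p+1)(p^g-1)}{p^3-p}=\frac{m_++m_-}2 .$$
The total is $\frac12\big((p-1)^{2g}m_++(p+1)^{2g}m_-\big)$, as claimed. The last assertion follows by specialization.
\end{proof}

\begin{rem}
For $g=2$ this can be tested against Theorem \ref{exact} using the graph which played no part in section 5, namely two loops joined by an edge. For $p=7$ its sum is $50\cdot336+14\cdot36^2+14\cdot22^2+8^3=42232$. This gives $N_1=42232-1660=40572=7^3d_7-5\cdot7^2$.
\end{rem}

\section{Non-surjectivity in rank divisible by $p$}

The following extends the non-surjectivity statement of \cite{LP1} Proposition 6.1, which is the case $p=r=g=2$.

\begin{prop}\label{nonsurj}
Let $X$ have genus $g\geq2$ and positive $p$-rank, and let $r$ be a multiple of $p$. There is a stable rank $r$ bundle on $X$ with trivial determinant which is not of the form $F^*E_1$ with $\det E_1$ trivial.
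\end{prop}

\begin{proof}
Let $\pi:Y\ra X$ be a connected \'etale $\ZZ/p$-cover, with class $v\in H^1(X,\FF_p)\subset H^1(X,\cO_X)$. Since $Y$ has larger genus than $X$, there is a stable bundle $M$ on $Y$, of rank $r/p$ and degree $0$, whose determinant is not Galois invariant. The conjugates of $M$ are then pairwise non-isomorphic, so $E=\pi_*M$ is stable. After a twist by a line bundle from $X$, its determinant is trivial.

Local Artin--Schreier generators $y_i$ of $\pi_*\cO_Y$ act on $E$, and the differences $y_i-y_j$ represent $v$. For $\phi\in H^0(\mathrm{End}(E)\otimes K_X)$ we have
$$(y_i-y_j)\,\mathrm{tr}\,\phi=\mathrm{tr}(y_i\phi)-\mathrm{tr}(y_j\phi).$$
So $\mathrm{tr}\,\phi$ is orthogonal to $v$ under Serre duality.

The logarithmic forms pair perfectly with $H^1(X,\FF_p)$ \cite{Se}. Choose one, $\omega$, which is not orthogonal to $v$. By Cartier descent there is a degree $0$ line bundle $N$ on $X_1$ such that $F^*N^r$, with its canonical connection, is $(\cO_X,d+\omega)$.

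Both $E$ and $E\otimes F^*N^{-1}$ are stable with trivial determinant. If both were pull-backs of bundles with trivial determinant, $E$ would carry two connections inducing $d$ and $d+\omega$ on $\det E$. Their difference would have trace $\omega$, a contradiction.
\end{proof}

\section{List of questions}

\begin{enumerate}
\item What is $N_n(X)$ for a general curve when $g\geq3$ and $n\geq2$? Proposition \ref{tame} fails for $\SL_2(\FF_4)$: the sums $Z(\Lambda,4)$ for the two trivalent graphs of genus $2$ are $1083$ and $973$. So covers with wild reduction must be understood.
\item By \eqref{defect}, an ordinary genus $2$ curve satisfies \eqref{mainformula} if and only if it has no bad cycle of length $n$. Is there a curve over $\overline{\FF}_p$ which satisfies \eqref{mainformula} for all $n$?
\end{enumerate}

\end{document}
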